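\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\sE}{\mathsf{E}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\ff}{\mathbb F}
\newcommand{\zz}{\mathbb Z}
\newcommand{\mm}{\mathfrak m}
\newcommand{\SK}{\operatorname{SK}_1}
\DeclareMathOperator{\gr}{\mathsf{gr}}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Prd}{Prd}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
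\newtheorem{remarks}[lemma]{Remarks}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Unitary $\SK$ and wild involutions]
{Unitary $\boldsymbol{\SK}$ of tame division algebras with wildly ramified
involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The reduced unitary Whitehead group of a tame division algebra over a
henselian field $K$ is expressed in terms of the associated graded algebra,
for every unitary involution. This removes from the theorem of Hazrat and
Wadsworth both of its hypotheses on the fixed field $F$, namely that $F$ be
henselian and that $K/F$ be tame. For $K/F$ wild, the group is shown to vanish
if the residue extension is trivial, and is calculated from residue data if
that extension is inseparable. The groups arising in the latter case are
exactly the elementary abelian $2$-groups, and all the infinite ones arise from
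unramified biquaternion algebras over complete discretely valued fields. An
example shows that the tameness of the algebra cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be a division algebra of finite dimension over its center $K$, let
$\tau$ be a unitary involution on $D$, and let $F=K^\tau$. The reduced unitary
Whitehead group is
$$
\SK(D,\tau)=\Sigma'_\tau(D)/\Sigma_\tau(D),
$$
where $\Sigma'_\tau(D)=\{a\in D^*\mid \Nrd_D(a)\in F\}$ and $\Sigma_\tau(D)$
is generated by the nonzero $\tau$-symmetric elements. After Platonov
\cite{P} had used valuations to produce algebras with $\SK(D)\neq1$,
Yanchevski\u\i\ \cite{Y2,Y3} calculated $\SK(D,\tau)$ over henselian
discretely valued fields and showed that it can be any finite abelian group.
Hazrat and Wadsworth \cite[Th.~3.5]{HW2} treated henselian valuations $v$ on
$K$ with arbitrary value group. They proved that $\SK(D,\tau)$ is the unitary
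$\SK$ of the associated graded division algebra $\gr(D)$, under three
hypotheses:
\begin{center}
(a) $D$ is tame;\qquad (b) $v|_F$ is henselian;\qquad (c) $K/F$ is tame.
\end{center}
The graded theory was carried further by Wadsworth \cite{W} and by Wadsworth
and Yanchevski\u\i\ \cite{WY}. These papers concern graded involutions of the
second kind, and so apply to $D$ when (a)--(c) hold. The more recent vanishing
theorems \cite[Th.~7.2]{PS} and \cite{Pei} exclude residue characteristic $2$,
which is where (c) can fail.

Here we remove (b) and (c). The removal of (b) is a short argument, and most of
the paper is about (c). When $K/F$ is wild, $\tau$ induces an involution of
the \emph{first} kind on $\gr(D)$, whose homogeneous symmetric elements
generate all of $\gr(D)^*$ \cite[Lemma~2.3(iii)]{HW2}. One might therefore
expect $\SK(D,\tau)$ to be trivial, as it is when $K/F$ is tame and ramified
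\cite[Th.~5.4(2)]{HW2}. This turns out to be false, because a symmetric element
of $\gr(D)$ need not have a symmetric lift. The correct graded group is defined
without any involution. Put $\sE=\gr(D)$ and $\sR=\gr(F)$, write $\Prd_x$ for
the reduced characteristic polynomial of $x$, and set
\begin{equation}\label{def}
\SK(\sE;\sR)\ =\ \{x\in\sE^*\mid \Nrd_\sE(x)\in\sR\}\,\big/\,
\langle x\in\sE^*\mid \Prd_x\in\sR[X]\rangle .
\end{equation}

Our results are as follows. Let $D$ be tame over the henselian field $K$, and
let $\tau$ be any unitary involution on $D$.

\begin{itemize}
\item[(i)] If $v|_F$ is not henselian, then $\SK(D,\tau)\cong\SK(\sE)$, and
this group is cyclic of order $\ind(D)/\exp(D)$ (Prop.~\ref{nonhens}).
\smallskip
\item[(ii)] If $v|_F$ is henselian, then, with no condition on $K/F$
(Th.~\ref{main}),
$$\SK(D,\tau)\ \cong\ \SK(\sE;\sR).$$
\item[(iii)] Suppose $v|_F$ is henselian and $K/F$ is wild.
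\smallskip
\begin{itemize}
\item[$\bullet$] If $\ov K=\ov F$, then $\SK(D,\tau)=1$. This includes the
case where $K/F$ has defect (Prop.~\ref{vanish}).
\smallskip
\item[$\bullet$] If $\ov K/\ov F$ is inseparable, then $\SK(D,\tau)$ is an
explicit subquotient of $\ov D^{\,*}$ (Th.~\ref{formula}). For $D$ unramified
it is
$$
\{a\in\ov D^{\,*}\mid\Nrd_{\ov D}(a)\in\ov F\}\big/
\langle a\in\ov D^{\,*}\mid\Prd_a\in\ov F[X]\rangle .
$$
\item[$\bullet$] The groups that occur are exactly the elementary abelian
$2$-groups, finite or infinite. Each occurs with $v$ complete and discrete and
$D$ unramified, and each infinite one occurs with $\ind(D)=4$
(Th.~\ref{realize}).
\end{itemize}
\end{itemize}

The remaining hypothesis (a) is needed. In Ex.~\ref{wildD} we give a wild
algebra with two unitary involutions which have the same graded data and
different groups $\SK(D,\tau)$.

The proof of (ii) follows the plan of \cite[\S3]{HW2} and, like that proof,
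rests on the Congruence Theorem for the nonunitary $\SK$. There are two new
steps. We determine the leading terms of the symmetric elements of $D$
(Lemma~\ref{leading}); they make up a form parameter in the sense of Bak
\cite{Bak}. We then show that every $x\in\sE^*$ with $\Prd_x\in\sR[X]$ is a
quotient of two such leading terms (Lemma~\ref{insep}).

\section{Preliminaries}

We first fix notation and list the known results to be used. We then describe
groups generated by symmetric elements in terms of characteristic polynomials.
All division algebras are finite-dimensional over their centers.

\subsection{Valued and graded division algebras}

Let $v$ be a henselian valuation on $K$, and let $D$ be a division algebra of
index $n$ with center $K$. The unique extension of $v$ to $D$ has valuation
ring $V_D$, maximal ideal $\mm_D$, residue ring $\ov D$ and value group
$\Gamma_D$. Let $D^{\ge\gamma}$ and $D^{>\gamma}$ be the additive groups of
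elements of value $\ge\gamma$ and $>\gamma$, and put
$$
\sE=\gr(D)=\textstyle\bigoplus_{\gamma\in\Gamma_D}D^{\ge\gamma}/D^{>\gamma},
\qquad \sT=\gr(K).
$$
Thus $\sE_0=\ov D$, and $\sE^*$ consists of the nonzero homogeneous elements.
The leading term map $D^*\to\sE^*$, $a\mapsto\wt a$, is an epimorphism with
kernel $1+\mm_D$. We write $q(\sE)$ for the division ring of central quotients
of $\sE$.

Let $Z=Z(\ov D)$ and $\partial=n/(\ind(\ov D)[Z:\ov K])$. The algebra $D$ is
\emph{tame} if $Z/\ov K$ is separable and $\chr\ov K\nmid\partial$. A finite
extension $L$ of a henselian field $F$ is \emph{tame} if $\ov L/\ov F$ is
separable and $\chr\ov F\nmid[L:F]/[\ov L:\ov F]$, and is \emph{wild}
otherwise. So a quadratic extension $K/F$ is wild if and only if
$\chr\ov F=2$ and either $\ov K=\ov F$ or $\ov K/\ov F$ is inseparable.

\begin{remarks}\label{facts}
Let $D$ be tame.
\begin{enumerate}[\upshape(i)]
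\item The center of $\sE$ is $\sT$, and $q(\sE)$ has index $n$. The extension
$Z/\ov K$ is abelian Galois, and conjugation by homogeneous elements induces an
epimorphism $\Theta\colon\Gamma_D\to\Gal(Z/\ov K)$ with
$|\ker\Theta:\Gamma_K|=\partial^2$. For $a\in\sE_0$ we have
$\Nrd_\sE(a)=N_{Z/\ov K}(\Nrd_{\ov D}(a))^\partial$. See
\cite[Prop.~2.3, Prop.~4.3]{HwW} and \cite[Remarks~2.1, Lemma~2.2]{HW2}.
\item For $a\in D^*$, the leading term of $\Nrd_D(a)$ is $\Nrd_\sE(\wt a)$.
Also $\Nrd_D(1+\mm_D)=1+\mm_K$, and $N_{L/F}(1+\mm_L)=1+\mm_F$ for every tame
extension $L$ of a henselian field $F$
\cite[Cor.~4.4, Prop.~4.6, Cor.~4.7]{HW1}.
\item (Congruence Theorem.) Every element of $1+\mm_D$ of reduced norm $1$
lies in $[D^*,D^*]$, and $a\mapsto\wt a$ induces $\SK(D)\cong\SK(\sE)$
\cite[Th.~B.1, Th.~4.8]{HW1}.
\end{enumerate}
\end{remarks}

For $x\in\sE$, the polynomial $\Prd_x$ is computed in $q(\sE)$. It lies in
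$\sT[X]$, as $\sT$ is integrally closed. If $\sR$ is a graded subfield of $\sT$
of finite codimension, then $\sT$ has an $\sR$-base containing $1$, so
$\sT\cap q(\sR)=\sR$. Hence $\Prd_x\in\sR[X]$ if and only if
$\Prd_x\in q(\sR)[X]$. We denote the numerator and denominator of \eqref{def}
by $\Sigma'(\sE;\sR)$ and $\Sigma(\sE;\sR)$. Both are normal in $\sE^*$.

\subsection{Unitary involutions}\label{unitary}

Let $Q$ be a division algebra with center $k$ and a unitary involution $\rho$.
We use three standard facts. First, $[Q^*,Q^*]\subseteq\Sigma_\rho(Q)$
\cite[Prop.~17.26]{KMRT}. Second, $\Sigma_\rho(Q)$ depends only on $\rho|_k$.
(Any other involution with this restriction has the form
$y\mapsto u\rho(y)u^{-1}$ with $\rho(u)=u$ \cite[Prop.~2.18]{KMRT}, and its
symmetric elements are the $us$ with $\rho(s)=s$.) Third, if $N\supseteq k$ is
a subfield of $Q$, then every automorphism of order $2$ of $N$ extending
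$\rho|_k$ extends to an involution on $Q$ \cite[Th.~4.14]{KMRT}.

For any subfield $k_0\subseteq k$, put
$$\Sigma(Q;k_0)=\langle x\in Q^*\mid\Prd_x\in k_0[X]\rangle .$$
The following consequence of these facts is well known.

\begin{lemma}\label{sep}
If $k_0=k^\rho$, then $\Sigma_\rho(Q)=\Sigma(Q;k_0)$.
\end{lemma}

\begin{proof}
The identity $\Prd_{\rho(x)}=\rho(\Prd_x)$ gives $\subseteq$. Suppose
$\Prd_x\in k_0[X]$. As $\Prd_x$ is a power of the minimal polynomial of $x$
over $k$, that polynomial is also fixed by $\rho$. So $\rho|_k$ extends to an
automorphism of $k(x)$ fixing $x$, and then to an involution $\rho'$ on $Q$.
Thus $x\in\Sigma_{\rho'}(Q)=\Sigma_\rho(Q)$.
\end{proof}

\subsection{An inseparable analogue}

The next lemma takes the place of Lemma~\ref{sep} when $k/k_0$ is purely
inseparable. The case $k=k_0$ is allowed.

\begin{lemma}\label{insep}
Let $k/k_0$ be a finite extension of fields of characteristic $2$ with
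$k^2\subseteq k_0$. Let $Q$ be a division algebra of index $n$ with center $k$,
and $\sigma$ an involution of the first kind on $Q$. Let $L\subseteq Q$ be a
separable field extension of $k_0$ of degree $n$ with $\sigma|_L=\id$. Put
$$\Lambda=L+\{y+\sigma(y)\mid y\in Q\},$$
and suppose that $y\Lambda\sigma(y)\subseteq\Lambda$ for all $y\in Q$. Then,
\begin{enumerate}[\upshape(i)]
\item $\Prd_s\in k_0[X]$ for every $s\in\Lambda$;
\item if $x\in Q$ and $\Prd_x\in k_0[X]$, there is a nonzero $u\in\Lambda$ with
$xu\in\Lambda$.
\end{enumerate}
In particular, $\Lambda\setminus\{0\}$ generates $\Sigma(Q;k_0)$.
\end{lemma}

\begin{proof}
Let $\ell$ be a separable closure of $k_0$. Then $\ell'=k\otimes_{k_0}\ell$ is
a field, with $\ell'^{\,2}\subseteq\ell$ and $k\cap\ell=k_0$. A subscript
$\ell$ will denote scalar extension from $k_0$ to $\ell$. The inclusion
$y\Lambda_\ell\sigma(y)\subseteq\Lambda_\ell$ holds for all $y\in Q_\ell$,
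because for symmetric $s$,
\begin{equation}\label{polar}
(y+y')s\,\sigma(y+y')=ys\sigma(y)+y's\sigma(y')+w+\sigma(w),
\qquad w=ys\sigma(y').
\end{equation}
Since $L_\ell\cong\ell^n$, we may identify $Q_\ell$ with $M_n(\ell')$ so that
$L_\ell$ is the $\ell$-span of the matrix units $e_{ii}$. These are fixed by
$\sigma$, so $\sigma(y)=dy^td^{-1}$ with
$d=\operatorname{diag}(d_1,\dots,d_n)$. We have
$y+\sigma(y)=(yd+(yd)^t)d^{-1}$. So the elements $y+\sigma(y)$ are exactly the
$bd^{-1}$ with $b$ symmetric with zero diagonal. In particular, the diagonal
entries of every element of $\Lambda_\ell$ lie in $\ell$. Applying this to
$e_{ij}e_{jj}\sigma(e_{ij})=(d_j/d_i)e_{ii}$, we get $d_j/d_i\in\ell$. After
scaling $d$, we may assume that all $d_i\in\ell$. Then
$$
\Lambda_\ell=\mathcal Bd^{-1},\qquad
\mathcal B=\{b\in M_n(\ell')\mid b^t=b\text{ and all }b_{ii}\in\ell\}.
$$

(i) For $b\in\mathcal B$, the characteristic polynomial of $bd^{-1}$ is
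$\det(Xd-b)/\det d$. In the determinant of a symmetric matrix in characteristic
$2$, the terms belonging to a permutation and to its inverse cancel unless
these are the same permutation. Each remaining term is a product of diagonal
entries and squares. So this polynomial lies in $\ell[X]$, which proves (i).

(ii) The formation of the $k_0$-space $\{u\in\Lambda\mid xu\in\Lambda\}$
commutes with scalar extension. So it suffices to find a nonzero
$b\in\mathcal B$ with $xb\in\mathcal B$. Let $V$ be the space of row vectors
over $\ell'$, and view a matrix $b$ as the bilinear form $b(p,p')=p\,b\,p'^t$
on $V$. Then $\mathcal B$ is the set of symmetric forms with $b(p,p)\in\ell$
for all $p$, and $xb$ is the form $b(px,p')$.

Write $\Prd_x=f^r$, where $f$ is the minimal polynomial of $x$ over $k$, and
let $A=k(x)_\ell\cong\ell'[X]/(f)$. The right $A$-module $V^n\cong Q_\ell$ is
free of rank $nr$, so $V\cong A^r$ by the Krull--Schmidt theorem. Let
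$\varphi\colon A\to\ell'$ be the $\ell'$-linear form with $\varphi(1)=1$ and
$\varphi(x^i)=0$ for $0<i<\deg f$.

If $r\ge2$, take $b(p,p')=\varphi(p_1p'_2+p_2p'_1)$. Then $b\ne0$, and $b$ and
$xb$ are both alternating, so they lie in $\mathcal B$.

If $r=1$, take $b(p,p')=\varphi(pp')$. Here $f\in k_0[X]$, so the $\ell$-span
$A_0$ of $1,x,\dots,x^{n-1}$ is a subring of $A$. It contains $x$ and all
squares of elements of $A$, and $\varphi(A_0)\subseteq\ell$. Hence
$\varphi(p^2)$ and $\varphi(xp^2)$ lie in $\ell$ for all $p\in A$. Again
$b,xb\in\mathcal B$.
\end{proof}

\section{Reduction to the graded algebra}\label{reduction}

In this section $D$ is a tame division algebra of index $n$ over the henselian
field $(K,v)$, $\tau$ is a unitary involution on $D$, and $F=K^\tau$. We put
$\sE=\gr(D)$, $\sT=\gr(K)$ and $\sR=\gr(F)$. The valuation rings of $K$ lying
over $V_F$ are $V_K$ and $\tau(V_K)$. So $v|_F$ is henselian if and only if
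$\tau(V_K)=V_K$.

\subsection{$F$ not henselian}

Here a coarser valuation brings us back to the setting of \cite{HW2}. The
description of the fields involved is due to Engler \cite{E} (see also
\cite[Remark~3.1]{HW2}); we include the argument.

\begin{prop}\label{nonhens}
If $v|_F$ is not henselian, then $\SK(D,\tau)\cong\SK(D)\cong\SK(\sE)$, and this
group is cyclic of order $n/e$, where $e=\exp(D)$.
\end{prop}

\begin{proof}
The henselian valuation rings $V_K$ and $\tau(V_K)$ are distinct and lie over
$V_F$, so they are incomparable. They generate a $\tau$-stable henselian
valuation ring $W$ of $K$, and $W\cap F$ is then henselian. On the residue
field $\kappa$ of $W$ they induce two nontrivial independent henselian
valuations. By F.~K.~Schmidt's theorem \cite[Th.~4.4.1]{EP}, $\kappa$ is
separably closed. Since $\tau$ interchanges the two valuations, it acts
nontrivially on $\kappa$. By the Artin--Schreier theorem, $\kappa^\tau$ is real
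closed. So $\kappa$ is algebraically closed of characteristic $0$, and $\tau$
inverts its roots of unity.

Thus, with respect to $W$, the extension $K/F$ is unramified and $D$ is tame
and totally ramified. In this situation \cite[Th.~5.4(1)(ii)]{HW2} states that
$$
\SK(D,\tau)\cong\{\omega\in\mu_n(\kappa)\mid\tau(\omega)=\omega^{-1}\}/\mu_e,
\qquad\SK(D)\cong\mu_n(\kappa)/\mu_e .
$$
Both groups are $\mu_n/\mu_e$. Finally, $\SK(D)\cong\SK(\sE)$ by
Remark~\ref{facts}(iii).
\end{proof}

\subsection{Leading terms of symmetric elements}\label{wildsetup}

From now on $v|_F$ is henselian. Then $v\circ\tau=v$ on $D$, and $\tau$ induces
a graded involution $\sigma$ on $\sE$. In this subsection we assume that $K/F$
is wild.

\begin{lemma}\label{adapted}\hfill
\begin{enumerate}[\upshape(i)]
\item We have $\sigma|_\sT=\id$ and $\sT^2\subseteq\sR$. The index $n$ is a
power of $2$, and $\partial=1$.
\item There is a subfield $L\subseteq D$, unramified of degree $n$ over $F$,
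such that $N=LK$ is a maximal subfield of $D$ unramified over $K$. There is an
involution on $D$ extending $\tau|_K$ which fixes $L$ elementwise.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) As $\ov K/\ov F$ is purely inseparable, $\sigma$ is trivial on $\ov K$. Let
$a\in K^*$. Then $\sigma(\wt a)=c\wt a$ with $c\in\ov K$, and $c^2=1$ since
$\sigma^2=\id$. As $\chr\ov K=2$, we get $c=1$. It follows that $\wt a^{\,2}$
is the leading term of $a\tau(a)$, so lies in $\sR$. Since $q(\sE)$ has an
involution of the first kind, $n$ is a power of $2$. By tameness $\partial$ is
an odd divisor of $n$, so $\partial=1$.

(ii) Choose a maximal subfield of $\ov D$ separable over $Z$. It is separable
over $\ov K$, and has degree $n$ over $\ov K$ since $\partial=1$. By
\cite[Th.~2.9]{JW} it is the residue field of a subfield $N\subseteq D$
unramified over $K$. Let $L$ be the maximal unramified extension of $F$ in $N$.
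As $\ov K/\ov F$ is purely inseparable, $[L:F]=n$ and $\ov L\,\ov K=\ov N$.
Hence $N=L\otimes_FK$. By \S\ref{unitary}, $\id_L\otimes\tau|_K$ extends to an
involution on $D$.
\end{proof}

Replacing $\tau$ by this involution does not change $F$, $\Sigma'_\tau(D)$ or
$\Sigma_\tau(D)$. So \emph{whenever $K/F$ is wild we fix such an $L$ and assume
that $\tau|_L=\id$.} Let $\Lambda_\gamma$ be the image in $\sE_\gamma$ of
$\{s\in D^{\ge\gamma}\mid\tau(s)=s\}$, and let
$\Lambda=\bigoplus_\gamma\Lambda_\gamma$. This is a graded $\sR$-submodule of
$\sE$, and the image of $\Sigma_\tau(D)$ in $\sE^*$ is
$\langle\Lambda\cap\sE^*\rangle$.

\begin{lemma}\label{leading}\hfill
\begin{enumerate}[\upshape(i)]
\item $\Lambda=\gr(L)+\{y+\sigma(y)\mid y\in\sE\}$, and
$y\Lambda\sigma(y)\subseteq\Lambda$ for all $y\in\sE$.
\item If $\gamma\in\Gamma_D\setminus\Gamma_K$, then
$\Lambda_\gamma=\{y\in\sE_\gamma\mid\sigma(y)=y\}\ne0$.
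\end{enumerate}
\end{lemma}

\begin{proof}
Write $V_L=V_F[z]$, where the minimal polynomial $f$ of $z$ over $F$ has
separable reduction. Let $B=V_L\otimes_{V_F}V_L$, let $z_1=z\otimes1$ and
$z_2=1\otimes z$, and let $b\mapsto b^\sharp$ be the automorphism of $B$
exchanging the two factors. Over $V_L$ we have $f=(X-z)g$, with $g(z)$ a unit.
So $B\cong V_L\times V_L[X]/(g)$, and $z_1-z_2$ is zero in the first factor and
invertible in the second. Let $\epsilon$ be the identity element of the first
factor. Since $(1-\epsilon)B=(z_1-z_2)B$, we have $\epsilon^\sharp=\epsilon$.
Let $c$ be the element $z_1/(z_1-z_2)$ of the second factor. Then
$$1=\epsilon+c+c^\sharp .$$

The ring $B$ acts on $D$ by $(a\otimes a')\cdot y=aya'$. This action preserves
each $D^{\ge\gamma}$ and $D^{>\gamma}$, and
$\tau(b\cdot y)=b^\sharp\cdot\tau(y)$. As $(z_1-z_2)\epsilon=0$, the element
$\epsilon\cdot y$ commutes with $z$, so it lies in the maximal subfield
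$N=K(z)$. If $y\in D^{\ge\gamma}$ and $\tau(y)-y\in D^{>\gamma}$, we obtain
\begin{equation}\label{decomp}
y\ \equiv\ \epsilon\cdot y+c\cdot y+\tau(c\cdot y)\pmod{D^{>\gamma}} .
\end{equation}

(i) If $\tau(y)=y$, then $\epsilon\cdot y\in N^\tau=L$. So \eqref{decomp} gives
$\subseteq$ in the formula for $\Lambda$. The reverse inclusion holds because
the elements of $L$ and the elements $y+\tau(y)$ are symmetric. The inclusion
$y\Lambda\sigma(y)\subseteq\Lambda$ follows for homogeneous $y$ by lifting $y$
to $D$, and then for all $y$ by \eqref{polar}.

(ii) Since $\gamma\notin\Gamma_K=\Gamma_N$, the term $\epsilon\cdot y$ in
\eqref{decomp} lies in $D^{>\gamma}$. So every symmetric element of
$\sE_\gamma$ lies in $\Lambda_\gamma$. For any nonzero $y\in\sE_\gamma$, either
$y$ or $y+\sigma(y)$ is nonzero and symmetric.
\end{proof}

\begin{prop}\label{image}
$\langle\Lambda\cap\sE^*\rangle=\Sigma(\sE;\sR)$.
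\end{prop}

\begin{proof}
We have $\gr(L)=\ov L\otimes_{\ov F}\sR$, so $q(\gr(L))$ is separable of degree
$n$ over $q(\sR)$. By Lemmas~\ref{adapted}(i) and \ref{leading}(i), we can
apply Lemma~\ref{insep} to $Q=q(\sE)$, $k=q(\sT)$, $k_0=q(\sR)$ and
$\Lambda\otimes_\sR q(\sR)$. Its part (i) gives $\subseteq$. Let $x\in\sE^*$
with $\Prd_x\in\sR[X]$. By its part (ii), after clearing denominators, there is
a nonzero $u\in\Lambda$ with $xu\in\Lambda$. As $x$ is homogeneous and
$\Lambda$ is graded, we may replace $u$ by one of its nonzero homogeneous
components. Then $x=(xu)u^{-1}\in\langle\Lambda\cap\sE^*\rangle$.
\end{proof}

\subsection{The reduction theorem}

\begin{theorem}\label{main}
Let $D$ be a tame division algebra over a field $K$ with henselian valuation
$v$. Let $\tau$ be a unitary involution on $D$ such that $v$ is henselian on
$F=K^\tau$. Then
$$(1+\mm_D)\cap\Sigma'_\tau(D)\subseteq\Sigma_\tau(D),$$
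and $a\mapsto\wt a$ induces an isomorphism
$$\SK(D,\tau)\ \cong\ \SK(\gr(D);\gr(F)).$$
\end{theorem}

\begin{proof}
Suppose first that $K/F$ is tame. The inclusion is then
\cite[Prop.~3.4]{HW2}. By \cite[Th.~3.5]{HW2}, $\sigma$ is unitary with
$\sT^\sigma=\sR$, and the leading term map induces
$\SK(D,\tau)\cong\Sigma'(\sE;\sR)/\Sigma_\sigma(\sE)$. Here
$\Sigma_\sigma(\sE)$ is generated by the symmetric elements of $\sE^*$, which
have their reduced characteristic polynomials in $\sR[X]$. By Lemma~\ref{sep}
and \cite[Lemma~2.3(ii)]{HW2},
$$
\Sigma_\sigma(\sE)\subseteq\Sigma(\sE;\sR)\subseteq
\Sigma_\sigma(q(\sE))\cap\sE^*\subseteq\Sigma_\sigma(\sE).
$$
This settles the tame case.

Now let $K/F$ be wild, with $L$ and $N$ as in \S\ref{wildsetup}. Take
$a\in(1+\mm_D)\cap\Sigma'_\tau(D)$. Then
$\Nrd_D(a)\in F\cap(1+\mm_K)=1+\mm_F$. Since $L/F$ is unramified,
Remark~\ref{facts}(ii) gives $s\in1+\mm_L$ with
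$$\Nrd_D(a)=N_{L/F}(s)=N_{N/K}(s)=\Nrd_D(s).$$
By the Congruence Theorem, $as^{-1}\in[D^*,D^*]\subseteq\Sigma_\tau(D)$. As $s$
is symmetric, $a\in\Sigma_\tau(D)$. This proves the inclusion.

By Remark~\ref{facts}(ii), the leading term map sends $\Sigma'_\tau(D)$ into
$\Sigma'(\sE;\sR)$. To see that it is onto, let $b\in D^*$ with
$\Nrd_\sE(\wt b)\in\sR$. Then $\Nrd_D(b)\in F^*(1+\mm_K)$, so there is
$b'\in1+\mm_D$ with $\Nrd_D(bb')\in F^*$, and $bb'$ has leading term $\wt b$.
The kernel of the epimorphism $\Sigma'_\tau(D)\to\Sigma'(\sE;\sR)$ lies in
$\Sigma_\tau(D)$, as just shown. The image of $\Sigma_\tau(D)$ is
$\Sigma(\sE;\sR)$, by Prop.~\ref{image}. The isomorphism follows.
\end{proof}

\section{Graded calculus for wild $K/F$}\label{calculus}

We keep the notation of \S\ref{wildsetup}. Thus $D$ is tame, $F$ is henselian,
$K/F$ is wild, and $\tau|_L=\id$. We begin with two properties common to all
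wild extensions, and then separate the two possibilities for $\ov K/\ov F$.

\begin{prop}\label{exp2}
The group $\SK(D,\tau)$ is an elementary abelian $2$-group, and the map
$\SK(D,\tau)\to\SK(D)$ induced by $a\mapsto a\tau(a)^{-1}$ is trivial.
\end{prop}

\begin{proof}
Let $x\in\sE^*$. In characteristic $2$ the coefficients of $\Prd_{x^2}$ are the
squares of those of $\Prd_x$, so they lie in $\sT^2\subseteq\sR$. Thus
$x^2\in\Sigma(\sE;\sR)$, and the first assertion follows from Th.~\ref{main}.

Since $\sigma$ is of the first kind, $x$ and $\sigma(x)$ have the same minimal
polynomial over $q(\sT)$. By the Skolem--Noether theorem, $yx=\sigma(x)y$ for
some nonzero $y\in\sE$. Passing to a homogeneous component, we may take
$y\in\sE^*$. So $x\sigma(x)^{-1}\in[\sE^*,\sE^*]$, and the second assertion
follows from Remark~\ref{facts}(iii).
\end{proof}

\subsection{$\ov K=\ov F$}

In this case $K/F$ is either totally ramified or immediate.

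\begin{prop}\label{vanish}
If $\ov K=\ov F$, then $\SK(D,\tau)=1$.
\end{prop}

\begin{proof}
We may assume that $n>1$, and we show that $\Sigma(\sE;\sR)=\sE^*$. A
$\ov K$-base of $\sE_0$ is linearly independent over $\sT$. So for $x\in\sE_0$,
$\Prd_x$ is a power of the minimal polynomial of $x$ over $\ov K=\ov F$. Hence
$\sE_0^*\subseteq\Sigma(\sE;\sR)$. It remains to find an element of
$\Sigma(\sE;\sR)$ of each degree $\gamma\in\Gamma_D$. If $\gamma\in\Gamma_K$,
take a nonzero $t\in\sT_\gamma$; as $n$ is a power of $2$,
$\Prd_t=X^n+t^n\in\sR[X]$. If $\gamma\notin\Gamma_K$, take a nonzero element of
$\Lambda_\gamma$, using Lemma~\ref{leading}(ii) and Prop.~\ref{image}.
\end{proof}

\subsection{$\ov K/\ov F$ inseparable}

Now $\Gamma_K=\Gamma_F$. Let $H=\Gal(Z/\ov K)$, where $Z=Z(\ov D)$. Since
$\partial=1$, the map $\Theta$ induces $\Gamma_D/\Gamma_K\cong H$. To each
$h\in H$ we attach a subfield of $Z$:
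$$
Z_h=\begin{cases}
\text{the separable closure of $\ov F$ in $Z$}&\text{if }h=1,\\
\text{the fixed field }Z^h&\text{if }h\ne1.
\end{cases}
$$
For each $\gamma\in\Gamma_D$ choose a nonzero $\sigma$-symmetric
$x_\gamma\in\sE_\gamma$, with $x_\gamma\in\sR$ when $\gamma\in\Gamma_K$ and
$x_0=1$. This is possible, and $x_\gamma\in\Lambda$, by Lemma~\ref{leading}.
Put $c(\gamma,\delta)=x_\gamma x_\delta x_{\gamma+\delta}^{-1}\in\ov D^{\,*}$.
The next theorem is the wild counterpart of \cite[Th.~4.7]{HW2}.

\begin{theorem}\label{formula}
If $\ov K/\ov F$ is inseparable, then $H$ is an elementary abelian $2$-group,
and
$$
\SK(D,\tau)\ \cong\
\big\{a\in\ov D^{\,*}\mid N_{Z/\ov K}(\Nrd_{\ov D}(a))\in\ov F\big\}
\,\big/\,(P\cdot C),
$$
where $P=\prod_{h\in H}\Sigma(\ov D;Z_h)$ and
$C=\langle c(\gamma,\delta)\mid\gamma,\delta\in\Gamma_D\rangle$.
\end{theorem}

\begin{proof}
The maximal subfield $\ov N=\ov L\,\ov K$ of $\ov D$ contains $Z$ and is fixed
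elementwise by $\sigma$. So $\sigma|_{\ov D}$ is of the first kind. Write
$\Lambda_\gamma=S_\gamma x_\gamma$ with $S_\gamma\subseteq\ov D$. We claim that
\begin{equation}\label{claim}
\langle S_\gamma\setminus\{0\}\rangle=\Sigma(\ov D;Z_h),\qquad
h=\Theta(\gamma).
\end{equation}
If $h=1$, then $x_\gamma\in\sR$, so
$S_\gamma=\Lambda_0=\ov L+\{y+\sigma(y)\mid y\in\ov D\}$. We have
$Z=Z_1\ov K$, so $Z^2\subseteq Z_1$. Also $\ov L$ is separable over $Z_1$, of
degree $[\ov N:Z]=\ind(\ov D)$. Thus \eqref{claim} follows from
Lemmas~\ref{insep} and \ref{leading}(i). If $h\ne1$, then by
Lemma~\ref{leading}(ii), $S_\gamma$ is the set of symmetric elements for the
involution $a\mapsto x_\gamma\sigma(a)x_\gamma^{-1}$ on $\ov D$. This
involution restricts to $h$ on $Z$. So $h^2=1$, and \eqref{claim} follows from
Lemma~\ref{sep}.

By \eqref{claim} and Prop.~\ref{image}, $\Sigma(\sE;\sR)$ is generated by $P$
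and the $x_\gamma$. Each $Z_h$ is stable under $H$, so each $\Sigma(\ov D;Z_h)$
is normal in $\sE^*$. Furthermore,
$$
x_\eta\,c(\gamma,\delta)\,x_\eta^{-1}
=c(\eta,\gamma)\,c(\eta+\gamma,\delta)\,c(\eta,\gamma+\delta)^{-1},
\qquad x_\gamma^{-1}=c(-\gamma,\gamma)^{-1}x_{-\gamma}.
$$
Hence $\bigcup_\gamma PCx_\gamma$ is closed under multiplication and contains
these generators and their inverses. So it equals $\Sigma(\sE;\sR)$. This
group therefore has elements of every degree, and meets $\sE_0$ in $PC$.
Consequently $\SK(\sE;\sR)\cong(\Sigma'(\sE;\sR)\cap\sE_0)/PC$. Now apply
Th.~\ref{main}, and Remark~\ref{facts}(i) with $\partial=1$.
\end{proof}

\begin{corollary}\label{special}
Suppose $\ov K/\ov F$ is inseparable.
\begin{enumerate}[\upshape(i)]
\item If $D$ is unramified over $K$, then
$$\SK(D,\tau)\cong
\{a\in\ov D^{\,*}\mid\Nrd_{\ov D}(a)\in\ov F\}\big/\Sigma(\ov D;\ov F).$$
\item If $\ov D=Z$, and $D$ has a subfield $J\supseteq F$ with $\tau|_J=\id$,
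$\ov J=\ov F$ and $\Gamma_J=\Gamma_D$, then
$$\SK(D,\tau)\cong\{a\in Z^*\mid N_{Z/\ov K}(a)\in\ov F\}\big/
\textstyle\prod_{h\in H}Z_h^* .$$
\end{enumerate}
\end{corollary}

\begin{proof}
The $x_\gamma$ lie in $\sR$ in case (i), and can be chosen in $\gr(J)$ in case
(ii). In both cases $C\subseteq\ov F^*\subseteq P$.
\end{proof}

\section{The groups that occur}

We now prove the converse of the first assertion of Prop.~\ref{exp2}. As in
\cite{P} and \cite{Y3}, the algebras are tensor products of cyclic algebras
built from iterated Laurent series, and the finite groups come from global
fields. In our case the multiplicative formula of Cor.~\ref{special}(ii) can be
made additive by taking logarithmic derivatives.

Let $k$ be a field of characteristic $2$, let $t\in k\setminus k^2$, and let
$M/k$ be a Galois extension with group $H\cong(\zz/2\zz)^m$, $m\ge1$. Then
$t\notin M^2$. For any subfield $Y\subseteq M$ containing $t$, put
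$$U(Y)=\{(x,y)\in Y\times Y\mid x^2+x+ty^2=0\},$$
an additive group. Set
$$
\Phi(M/k,t)=\Big\{u\in U(M)\ \Big|\ \sum_{h\in H}h(u)=0\Big\}\Big/
\sum_{h\ne1}U(M^h).
$$

\begin{prop}\label{construct}
There exist a complete discretely valued field $F$, a separable quadratic
extension $K/F$ with inseparable residue extension, and an unramified division
algebra $D$ of index $2^m$ with center $K$ and with a unitary involution
$\tau$, such that $K^\tau=F$ and
$$\SK(D,\tau)\cong\Phi(M/k,t).$$
The characteristic of $F$ can be chosen to be $0$ or $2$.
\end{prop}

\begin{proof}
Let $(F,v)$ be a complete discretely valued field of the chosen characteristic,
with residue field $k((s_1))\cdots((s_m))$ and uniformizer $\varpi$. Let $w$ be
the composite of $v$ with the standard rank $m$ valuation of that residue
field. Then $w$ is henselian, with residue field $k$ and value group
$\zz^{m+1}$. Lift $t$ and $s_i$ to $v$-units $\hat t$ and $\hat s_i$ of $F$,
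and let $K=F(\theta)$, where $\theta^2+\varpi\theta=\hat t$. This extension is
separable and quadratic. For both $v$ and $w$, its residue extension is
generated by $\sqrt t$.

Write $M=M_1\otimes_k\dots\otimes_kM_m$ with $[M_i:k]=2$. Let $L_i/F$ be the
$w$-unramified extension with residue field $M_i$, and let
$Q_i=L_i\oplus L_ij_i$ be the quaternion algebra over $F$ in which
$j_i^2=\hat s_i$ and $j_i$ induces the nontrivial automorphism of $L_i/F$.
There is an involution $\sigma_i$ on $Q_i$ fixing $j_i$ and all elements of
$L_i$. With $\iota$ the nontrivial automorphism of $K/F$, put
$$
D=Q_1\otimes_F\dots\otimes_FQ_m\otimes_FK,\qquad
\tau=\sigma_1\otimes\dots\otimes\sigma_m\otimes\iota .
$$
Let $L=L_1\otimes_F\dots\otimes_FL_m$ and $N=L\otimes_FK$. These are fields
with $w$-residue fields $M$ and $M(\sqrt t)$, and with the same value group as
$F$. We have $D=\bigoplus Nj_1^{e_1}\cdots j_m^{e_m}$, with $e_i\in\{0,1\}$.
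Give $j_i$ the value $\frac12w(\hat s_i)$. The $2^m$ summands then have their
values in distinct cosets of $w(F^*)$, so taking the minimum over the summands
defines a valuation on $D$ extending $w$. Thus $D$ is a division algebra, with
$w$-residue ring $M(\sqrt t)$, and it is tame for $w$. With respect to $v$, the
$L_i$ are unramified and the $\hat s_i$ are units. So $D$ contains an Azumaya
order for $v$, and is unramified for $v$.

We calculate $\SK(D,\tau)$ using $w$. We have $\tau|_L=\id$, and
Cor.~\ref{special}(ii) applies with $J=F(j_1,\dots,j_m)$. It gives
\begin{equation}\label{mult}
\SK(D,\tau)\cong
\Big\{a\in M(\sqrt t)^*\ \Big|\ \prod_{h\in H}h(a)\in k\Big\}\Big/
\Big(M^*\prod_{h\ne1}M^h(\sqrt t)^*\Big).
\end{equation}
Let $d$ be the $M$-derivation of $M(\sqrt t)$ with $d(\sqrt t)=\sqrt t$. For
$a=\alpha+\beta\sqrt t\neq0$ we have $d(a)/a=x+y\sqrt t$, where
$$
x=\frac{t\beta^2}{\alpha^2+t\beta^2},\qquad
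y=\frac{\alpha\beta}{\alpha^2+t\beta^2}.
$$
The map $a\mapsto(x,y)$ is an $H$-equivariant homomorphism
$M(\sqrt t)^*\to U(M)$ with kernel $M^*$. A nonzero $(x,y)\in U(M)$ is the
image of $ty+x\sqrt t$. So the map is surjective, and it sends
$M^h(\sqrt t)^*$ onto $U(M^h)$. Since $M\cap k(\sqrt t)=k$, it identifies the
right side of \eqref{mult} with $\Phi(M/k,t)$.
\end{proof}

\begin{prop}\label{infinite}
Let $\kappa\supseteq\ff_4$ be a field and let $t\in\kappa\setminus\kappa^2$.
Put $k=\kappa((\pi))$ and $M=k(z)$, where $z^4+z=\pi^{-3}$. Then $M/k$ is
Galois with group $(\zz/2\zz)^2$, and $\Phi(M/k,t)$ is isomorphic to the
additive group of $\kappa$.
\end{prop}

\begin{proof}
Let $\nu$ be the valuation on $M$ extending the $\pi$-adic one, scaled so that
$\nu(\pi)=4$. Then $\nu(z)=-3$. So $M/k$ is totally ramified of degree $4$. It
is Galois, with group $H=\ff_4$ acting by $z\mapsto z+h$.

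Let $(x,y)\in U(M)$. As $t$ is not a square in the residue field $\kappa$,
$$\nu(x)=\nu(x^2+ty^2)=2\min(\nu(x),\nu(y)).$$
This forces $\nu(x),\nu(y)\ge0$. Reduction modulo $\mm_M$ therefore gives a
decomposition of $H$-modules $U(M)=U(\kappa)\oplus U^+$, where
$U^+=U(M)\cap(\mm_M\times\mm_M)$. By Hensel's lemma, $(x,y)\mapsto y$ is an
isomorphism of $H$-modules $U^+\to\mm_M$. The summand $U(\kappa)$ lies in every
$U(M^h)$. Hence
$$
\Phi(M/k,t)\cong\{y\in\mm_M\mid\operatorname{Tr}_{M/k}(y)=0\}\big/
\textstyle\sum_{h\ne0}(\mm_M\cap M^h).
$$
The kernel of the trace is $k+kz+kz^2$, and $M^h=k+k(z^2+hz)$ for
$h\in\ff_4^*$. The values $0,-3,-6$ of $1,z,z^2$ are distinct modulo $4$. So,
with $O=\kappa[[\pi]]$, the numerator is
$$\pi O+\pi Oz+\pi^2Oz^2,$$
while the denominator is
$$
\textstyle\sum_{h\ne0}\big(\pi O+\pi^2O(z^2+hz)\big)=\pi O+\pi^2Oz+\pi^2Oz^2 .
$$
The quotient is $\pi O/\pi^2O\cong\kappa$.
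\end{proof}

For the finite groups we take $k$ to be a rational function field over a finite
field. We regard $H$ as an $\ff_2$-vector space. For a place $\mathfrak p$ of
$k$, let $H_{\mathfrak p}\subseteq H$ be its decomposition group.

\begin{lemma}\label{global}
Let $k=\ff_q(t)$, with $q$ a power of $2$. Suppose that $m\ge2$ and that every
$2$-dimensional subspace of $H$ is a decomposition group. Then the dual space
of $\Phi(M/k,t)$ is isomorphic to
$$
\frac{\{f\colon H\to\ff_2\mid f|_{H_{\mathfrak p}}
\text{ is a quadratic form for every }\mathfrak p\}}
{\{\text{quadratic forms on }H\}} .
$$
\end{lemma}

\begin{proof}
Write $U=U(M)$ and $\Phi=\Phi(M/k,t)$. Since $2U=0$, the kernel of $1+h$ on $U$
is $U(M^h)$, and it contains $(h-1)U$. Therefore, in Tate cohomology,
$$
\Phi=\widehat H^{-1}(H,U)\big/
\textstyle\sum_{h\ne1}\cor\widehat H^{-1}(\langle h\rangle,U).
$$
For $a\in M$, let $[a,t)$ be the quaternion algebra generated by $i,j$ with
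$i^2+i=a$, $j^2=t$ and $ji=(i+1)j$. Its Brauer class is additive in $a$, and is
trivial if and only if $a=x^2+x+ty^2$ for some $x,y\in M$. Every class split by
$M(\sqrt t)$ is of this form. As $M$ is a global field,
$M(\sqrt t)=M^{1/2}$, and the classes it splits make up the $2$-torsion
subgroup $B$ of $\Br(M)$. So there is an exact sequence of $H$-modules
$$0\longrightarrow U\longrightarrow M\times M\longrightarrow M
\longrightarrow B\longrightarrow0 .$$
Its two middle terms are cohomologically trivial, by the normal basis theorem.
The connecting maps commute with corestriction, and $\widehat H^{-3}=H_2$, so
\begin{equation}\label{homol}
\Phi\cong H_2(H,B)\big/\textstyle\sum_{h\ne1}\cor H_2(\langle h\rangle,B).
\end{equation}

Let $I$ be the $\ff_2$-vector space with base the places of $M$. The local
invariants give an exact sequence $0\to B\to I\to\ff_2\to0$ of $H$-modules. By
Shapiro's lemma,
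$H_i(H,I)=\bigoplus_{\mathfrak p}H_i(H_{\mathfrak p},\ff_2)$. Recall that
$H^*(H,\ff_2)$ is the symmetric algebra of the dual space $H^\vee$, compatibly
with restriction to subgroups.

We claim that $H_3(H,I)\to H_3(H,\ff_2)$ is surjective. By duality, it suffices
to show that a homogeneous cubic polynomial in coordinates $\xi_1,\dots,\xi_m$
is zero if it restricts to the zero polynomial on every $2$-dimensional
subspace. Restriction to the coordinate planes shows that only monomials
$\xi_i\xi_j\xi_l$ with distinct indices can occur. Restriction to the plane on
which $\xi_l=\xi_i+\xi_j$ and the remaining coordinates vanish shows that
$\xi_i\xi_j\xi_l$ does not occur either. This proves the claim. The long exact
homology sequence now gives
$$
H_2(H,B)=\ker\Big(\textstyle\bigoplus_{\mathfrak p}
H_2(H_{\mathfrak p},\ff_2)\to H_2(H,\ff_2)\Big).
$$

For $1\ne h\in H_{\mathfrak p}$, let
$[h]_{\mathfrak p}\in H_2(H_{\mathfrak p},\ff_2)$ be the image of the nonzero
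element of $H_2(\langle h\rangle,\ff_2)$. The space $H_2(\langle h\rangle,I)$
has a base indexed by the places of $M$ fixed by $h$. Corestriction sends the
base element at a place over $\mathfrak p$ to $[h]_{\mathfrak p}$. By
exactness, the image of $H_2(\langle h\rangle,B)$ in $H_2(\langle h\rangle,I)$
consists of the vectors with coordinate sum zero. So the denominator of
\eqref{homol} is spanned by the elements
$$[h]_{\mathfrak p}+[h]_{\mathfrak p'},\qquad
1\neq h\in H_{\mathfrak p}\cap H_{\mathfrak p'} .$$

The dual of $H_2(H_{\mathfrak p},\ff_2)$ is the space of quadratic forms on
$H_{\mathfrak p}$, and pairing with $[h]_{\mathfrak p}$ is evaluation at $h$.
Hence the dual of $\Phi$ is the space of families $(f_{\mathfrak p})$ of
quadratic forms which agree on all $H_{\mathfrak p}\cap H_{\mathfrak p'}$,
modulo the families coming from a quadratic form on $H$. The $H_{\mathfrak p}$
cover $H$, so a compatible family is the same as a function on $H$ whose
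restrictions are quadratic forms.
\end{proof}

\begin{prop}\label{finite}
Let $m\ge3$ and $0\le r\le2^m-1-m(m+1)/2$. There are a field $k=\ff_q(t)$ and a
Galois extension $M/k$ with group $(\zz/2\zz)^m$ such that
$\Phi(M/k,t)\cong(\zz/2\zz)^r$.
\end{prop}

\begin{proof}
Let $H=\ff_2^m$, written additively. For a set $\mathcal S$ of $3$-dimensional
subspaces of $H$, let $\mathcal F(\mathcal S)$ be the space of functions
$f\colon H\to\ff_2$ such that $f(0)=0$ and the sum of $f$ over each member of
$\mathcal S$ is zero. A function with $f(0)=0$ on an $\ff_2$-vector space is a
quadratic form if and only if $f(a+b)+f(a)+f(b)$ is biadditive. That is the
condition
$$f(a+b+c)+f(a+b)+f(a+c)+f(b+c)+f(a)+f(b)+f(c)=0,$$
which is automatic for dependent $a,b,c$, and otherwise says that $f$ sums to
zero over their span. So the quotient of $\mathcal F(\mathcal S)$ by the
quadratic forms has dimension $2^m-1-m(m+1)/2$ when $\mathcal S$ is empty, and
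dimension $0$ when $\mathcal S$ contains all $3$-dimensional subspaces. Adding
one subspace to $\mathcal S$ lowers the dimension by at most $1$. We can
therefore choose $\mathcal S$ so that the dimension is $r$.

Let $H_1,\dots,H_s$ be the members of $\mathcal S$ together with all the
$2$-dimensional subspaces. By Lemma~\ref{global}, it suffices to find $M/k$
whose noncyclic decomposition groups are exactly the $H_j$. Choose a power
$q_0\ge s$ of $2$ and distinct $c_1,\dots,c_s\in\ff_{q_0}$. Put $q=q_0^2$ and
$k=\ff_q(t)$. For each $j$ choose an injective $\ff_2$-linear map $g_j$ from
$H_j^\vee$ to the $\ff_2$-span of $(t-c_j)^{-1},(t-c_j)^{-3},(t-c_j)^{-5}$. For
$\chi\in H^\vee$ put
$$a_\chi=\textstyle\sum_jg_j(\chi|_{H_j})\in k .$$
This is additive in $\chi$.

Let $\wp(x)=x^2+x$, and let $k_j$ be the completion of $k$ at $t=c_j$. The
terms of $a_\chi$ other than the $j$-th are integral in $k_j$, with residues in
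$\ff_{q_0}$. These residues have trace $0$ from $\ff_q$ to $\ff_2$, so by
Hensel's lemma the terms lie in $\wp(k_j)$. The $j$-th term is zero if
$\chi|_{H_j}=0$, and otherwise has a pole of odd order. Thus
$$a_\chi\in\wp(k_j)\iff\chi|_{H_j}=0 .$$
As the $H_j$ cover $H$, the map $H^\vee\to k/\wp(k)$ is injective. By
Artin--Schreier theory, the field $M$ generated by the roots of all
$\wp(x)=a_\chi$ is Galois over $k$ with group $H$, and its decomposition group
at $t=c_j$ is $H_j$. At every other place all $a_\chi$ are integral, so $M/k$
is unramified there and the decomposition group is cyclic.
\end{proof}

\begin{theorem}\label{realize}
For a group $G$, the following are equivalent:
\begin{enumerate}[\upshape(i)]
\item $G\cong\SK(D,\tau)$ for a tame division algebra $D$ with a unitary
involution $\tau$, whose center $K$ is a wild extension of the henselian field
$F=K^\tau$.
\item $G$ is an elementary abelian $2$-group.
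\end{enumerate}
When these hold, $F$ can be taken complete and discretely valued, of
characteristic $0$ or $2$ as desired, and $D$ unramified over $K$. If $G$ is
infinite, one can take $\ind(D)=4$. If $|G|=2^r$, one can take $\ind(D)=2^m$ for
any $m\ge3$ with $r\le2^m-1-m(m+1)/2$.
\end{theorem}

\begin{proof}
Prop.~\ref{exp2} gives (i)$\Rightarrow$(ii). For finite $G$, the remaining
assertions follow from Props.~\ref{construct} and \ref{finite}. An infinite
elementary abelian $2$-group is determined by its cardinality. So for infinite
$G$ we apply Props.~\ref{construct} and \ref{infinite}, with $\kappa$ a purely
transcendental extension of $\ff_4$ of cardinality $|G|$ and $t$ one of the
variables.
\end{proof}

\begin{remark}
The index $4$ is the least possible, since $\SK(D,\tau)=1$ for algebras of
prime index \cite{Y1}. The group $\zz/2\zz$ is obtained above in index $8$; we
do not know whether a nontrivial finite group occurs in index $4$ under the
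conditions of Th.~\ref{realize}(i). Wadsworth \cite{W} gave an example in which
$\SK(D,\tau)\to\SK(D)$ is not injective. By Prop.~\ref{exp2} and
Th.~\ref{realize}, every elementary abelian $2$-group is the kernel of such a
map.
\end{remark}

We end by showing that, for wild $D$, no formula in terms of $\gr(D)$,
$\gr(K)$, $\gr(F)$ and the induced involution is possible. It suffices to look
at an example of Hazrat and Wadsworth through a finer valuation.

\begin{example}\label{wildD}
Let $\Omega=\mathbb Q_2(\omega)$, with $\omega$ a primitive $16$-th root of
unity, and let $K=\Omega((x_1))\cdots((x_4))$. Let $D$ be the tensor product of
the symbol algebras $(x_1,x_2)$ and $(x_3,x_4)$ of degree $4$ over $K$. The
automorphisms $\theta_1\colon\omega\mapsto\omega^{-1}$ and
$\theta_2\colon\omega\mapsto\omega^7$ of $\Omega$ have order $2$ and invert
$\mu_4$. By \cite[Ex.~5.3]{HW2}, $D$ is a division algebra with residue field
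$\Omega$ for the Laurent series valuation, and it has unitary involutions
$\tau_i$ with $F_i=K^{\tau_i}=\Omega^{\theta_i}((x_1))\cdots((x_4))$ and
$$\SK(D,\tau_i)\cong\{\zeta\in\mu_{16}\mid\theta_i(\zeta)=\zeta^{-1}\}/\mu_4 .$$
Thus $\SK(D,\tau_1)\cong\zz/4\zz$ and $\SK(D,\tau_2)\cong\zz/2\zz$.

Let $v$ be the composite of the Laurent series valuation with the $2$-adic
valuation of $\Omega$. It is henselian on $F_1$ and $F_2$. As
$\Omega/\mathbb Q_2$ is totally ramified, we have $\ov D=\ff_2$ and
$\Gamma_{F_1}=\Gamma_{F_2}$ for $v$. Each nonzero homogeneous component of
$\gr(D)$ then has just two elements. So $\gr(F_1)=\gr(F_2)$ inside $\gr(D)$,
and both involutions induce the identity on $\gr(D)$. The graded data therefore
coincide, while the two groups differ. The same example shows that the
vanishing in Prop.~\ref{vanish} and the exponent bound in Prop.~\ref{exp2} need
$D$ to be tame.
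\end{example}

\begin{thebibliography}{KMRT}

\bibitem[B]{Bak} A. Bak, \emph{$K$-theory of forms}, Ann. of Math. Studies 98,
Princeton Univ. Press, 1981.

\bibitem[E]{E} A. J. Engler, \emph{Fields with two incomparable Henselian
valuation rings}, Manuscripta Math. \textbf{23} (1978), 373--385.

\bibitem[EP]{EP} A. J. Engler, A. Prestel, \emph{Valued fields}, Springer,
Berlin, 2005.

\bibitem[HW1]{HW1} R. Hazrat, A. R. Wadsworth, \emph{$\SK$ of graded division
algebras}, Israel J. Math. \textbf{183} (2011), 117--163; arXiv:0812.3433.

\bibitem[HW2]{HW2} R. Hazrat, A. R. Wadsworth, \emph{Unitary $\SK$ of graded
and valued division algebras, I}, arXiv:0911.3628. (Our references follow the
numbering of this version.)

\bibitem[HwW]{HwW} Y.-S. Hwang, A. R. Wadsworth, \emph{Correspondences between
valued division algebras and graded division algebras}, J. Algebra
\textbf{220} (1999), 73--114.

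\bibitem[JW]{JW} B. Jacob, A. R. Wadsworth, \emph{Division algebras over
Henselian fields}, J. Algebra \textbf{128} (1990), 126--179.

\bibitem[KMRT]{KMRT} M.-A. Knus, A. Merkurjev, M. Rost, J.-P. Tignol,
\emph{The book of involutions}, AMS Colloq. Publ. 44, 1998.

\bibitem[PS]{PS} R. Parimala, V. Suresh, \emph{Local-global principle for
unitary groups over function fields of $p$-adic curves}, arXiv:2004.10357.

\bibitem[Pe]{Pei} Z. Pei, \emph{Reduced unitary Whitehead groups over function
fields of $p$-adic curves}, arXiv:2604.06617.

\bibitem[Pl]{P} V. P. Platonov, \emph{The Tannaka--Artin problem and reduced
$K$-theory}, Math. USSR Izv. \textbf{10} (1976), 211--243.

\bibitem[W]{W} A. R. Wadsworth, \emph{Unitary $\SK$ of semiramified graded and
valued division algebras}, Manuscripta Math. \textbf{139} (2012), 343--389;
arXiv:1009.3904.

\bibitem[WY]{WY} A. R. Wadsworth, V. I. Yanchevski\u\i, \emph{Unitary $\SK$ for
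a graded division ring and its quotient division ring}, J. Algebra
\textbf{352} (2012), 62--78; arXiv:1104.1713.

\bibitem[Y1]{Y1} V. I. Yanchevski\u\i, \emph{Simple algebras with involution,
and unitary groups}, Mat. Sb. \textbf{93} (1974), 368--380.

\bibitem[Y2]{Y2} V. I. Yanchevski\u\i, \emph{Reduced unitary $K$-theory and
division rings over discretely valued Hensel fields}, Math. USSR Izv.
\textbf{13} (1979), 175--213.

\bibitem[Y3]{Y3} V. I. Yanchevski\u\i, \emph{The inverse problem of reduced
unitary $K$-theory}, Mat. Zametki \textbf{26} (1979), 475--482.

\end{thebibliography}

\end{document}
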